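\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bl}{b_1^{(2)}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}

\title[A Magnus theorem for groups acting on trees]{A Magnus theorem for
one-relator groups and for groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group has the Magnus property if elements with equal normal closures are
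conjugate up to inversion. Bogopolski and Sviridov established this property
for one-relator groups with a relator $[a,b]uv$. We determine exactly when it
holds for a relator $u_1v_1\cdots u_kv_k$ of any syllable length, where the
$u_i$ and the $v_i$ are bases of strictly compressed subgroups of two free
groups. We also prove that an amalgam of two limit groups over a cyclic
subgroup which is maximal abelian in both has the Magnus property if and only
if the factors do. Both results come from a Magnus theorem for hyperbolic
elements of groups acting on trees.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Along with the Freiheitssatz, Magnus's paper of 1930 contains the following
result.

\begin{thm}[\cite{M}]\label{magnus}
Two elements of a free group with equal normal closures are conjugate up to
inversion.
\end{thm}

A group in which this conclusion holds is said to have the \emph{Magnus
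property}. Edjvet \cite{E} extended the theorem to those elements of a free
product of two locally indicable groups which are not conjugate into a factor.
Bogopolski \cite{B} and Howie \cite{H3} proved it for orientable surface
groups. Bogopolski and Sviridov \cite{BS} treated the groups
$\langle a,b,y_1,\dots,y_e\mid [a,b]uv\rangle$, where $u$ and $v$ are
nontrivial words in disjoint sets of the letters $y_i$. Feldkamp strengthened
their theorem as follows.

\begin{thm}[\cite{F1,F2}]\label{feld}
Let $B$ be a locally indicable group and $1\neq v\in B$. Then
$F(a,b)*_{[a,b]=v}B$ has the Magnus property if and only if $B$ has it.
\end{thm}

The proofs in \cite{BS,F1,F2} depend on the commutator $[a,b]$ in the relator.
Some restriction is needed, since the property fails for many one-relator
groups \cite{B} and for some limit groups \cite{LT}. Our main result requires
neither a commutator nor a splitting over a cyclic subgroup. A finitely
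generated subgroup of a free group is \emph{strictly compressed} if every
subgroup properly containing it has larger rank; see \cite{J}.

\begin{mainthm}
Let $A$ and $B$ be finitely generated free groups and $k\geq1$. Let
$u_1,\dots,u_k$ and $v_1,\dots,v_k$ be bases of strictly compressed subgroups
$C\leq A$ and $D\leq B$, and put $u=u_1\cdots u_k$, $v=v_1\cdots v_k$. The group
\[
G=(A*B)/\nc{u_1v_1u_2v_2\cdots u_kv_k}
\]
fails to have the Magnus property if and only if
\begin{equation}\label{exc}
k\geq2,\qquad C\subseteq\nc{u}_A\qquad\text{and}\qquad D\subseteq\nc{v}_B .
\end{equation}
In that case the pair $\{u,v\}$ violates the property, and every pair which
violates it has the form $\{u^n,v^n\}$ after conjugating and inverting its
members.
\end{mainthm}

An infinite cyclic subgroup is strictly compressed exactly when it is maximal
cyclic. So the case $k=1$ already contains the theorem of \cite{BS}, and it
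covers all the amalgams in Problem~1 of that paper. Retracts are strictly
compressed too, because finitely generated free groups are Hopfian. If $C$ is a
retract of rank $k\geq2$, then $C\not\subseteq\nc{u}_A$, since $u$ does not
normally generate $C$. This gives explicit examples for every $k$.

\begin{cor}
Let $p,q\geq k$. For $1\leq i\leq k$ take any $z_i$ in the normal closure of
$x_{k+1},\dots,x_p$ in $F(x_1,\dots,x_p)$, and any $z_i'$ in the normal closure
of $y_{k+1},\dots,y_q$ in $F(y_1,\dots,y_q)$. Then
\[
\langle x_1,\dots,x_p,y_1,\dots,y_q\mid
x_1z_1\,y_1z_1'\cdots x_kz_k\,y_kz_k'\rangle
\]
has the Magnus property.
\end{cor}

Our method is not limited to free factors. Write $b_1$ for the first Betti
number and $\bl$ for the first $L^2$-Betti number. We call a group
\emph{$L^2$-indicable} if each of its nontrivial finitely generated subgroups
$H$ satisfies
\[
b_1(H)\geq \bl(H)+1 .
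\]
Such a group is locally indicable. Free groups, limit groups and torsion-free
one-relator groups are $L^2$-indicable (Lemma~\ref{ind}). A nontrivial finitely
generated subgroup $C$ of an arbitrary group $A$ will be called \emph{strictly
compressed} if $\bl(L)>\bl(C)$ for every finitely generated $L\leq A$ properly
containing $C$. For free $A$ this agrees with the earlier definition.

\begin{thm}\label{amalgam}
Let $G=A*_CB$, where $A$ and $B$ are $L^2$-indicable and $C$ is strictly
compressed in both. Suppose that $C$ is cyclic, or that $A$ and $B$ are
finitely generated free groups, or more generally that $G$ is $L^2$-indicable.
\begin{enumerate}
\item If $r,s\in G$ have equal normal closures and $r$ is not conjugate into
$A$ or $B$, then $r$ is conjugate to $s^{\pm1}$.
\item If $C$ is cyclic, then $G$ has the Magnus property if and only if $A$ and
$B$ have it.
\end{enumerate}
\end{thm}

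\begin{cor}\label{limit}
\begin{enumerate}
\item Let $A$ and $B$ be limit groups, and let $C$ be an infinite cyclic group
which is maximal abelian in both. Then $A*_CB$ has the Magnus property if and
only if $A$ and $B$ have it.
\item Every group built from free groups by finitely many amalgamations, each
over an infinite cyclic subgroup which is maximal cyclic in both factors, has
the Magnus property.
\end{enumerate}
\end{cor}

The next examples mark the limits of these statements. Our results do not
contain Theorem~\ref{feld}, in which $v$ may be a proper power. The first
example shows that in that theorem $[a,b]$ cannot be replaced by an arbitrary
word which is not a proper power.

\begin{example}\label{power}
Let $q\geq2$, $u=b^{-1}a^qba^{-q}ba^q$ and
$G=F(a,b)*_{u=c^q}\langle c\rangle$. The exponent sum of $b$ in $u$ is $1$, so
$u$ is not a proper power. Put $a'=b^{-1}ab$, $r=ca^{-1}$ and $s=c(a')^{-1}$.
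Both $a^{-q}u$ and $(a')^{-q}u$ are conjugates of $b$. Hence $\nc r$ and
$\nc s$ contain $b$, and so they are equal. The homomorphism to $\Z$ given by
$a\mapsto0$, $b\mapsto q$, $c\mapsto1$ shows that $r$ is not conjugate to
$s^{-1}$. If $r$ were conjugate to $s$, the conjugacy theorem for amalgams
would give $a'=u^{-n}au^n$ for some $n$, that is, $u^n\in\langle a\rangle b$.
This forces $n=1$, but $u\notin\langle a\rangle b$.
\end{example}

\begin{example}
Theorem~\ref{amalgam}(2) does not extend to HNN extensions. In
$\langle a,b,t\mid t^{-1}bt=[a,b]\rangle$ each of $a$ and $ab$ has normal
closure $\nc{a,b}$. In $F(a,b)$ the element $a$ is conjugate neither to
$(ab)^{\pm1}$ nor into an associated subgroup. So it is not conjugate to
$(ab)^{\pm1}$ in the extension.
\end{example}

\begin{example}
The exception \eqref{exc} occurs; compare the construction in \cite{LT}. Take
$A=F(x,y,z)$, $u_1=y^{-1}xyz^{-1}xz$ and $u_2=u_1^{-1}x$, and let $B,v_1,v_2$
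be a second copy of these data. Then $u=x$ and $C\subseteq\nc x$. To see that
$C$ is strictly compressed, let $L\geq C$ have rank two. As $x$ is primitive,
$L=\langle x,g\rangle$ for a reduced word $g$ which neither begins nor ends
with $x^{\pm1}$. Nonzero powers of $g$ involve both $y$ and $z$, and do not
cancel against powers of $x$. In $u_1$ all letters $y^{\pm1}$ precede all
letters $z^{\pm1}$, so $u_1$ is a single power of $g$. Hence $u_1=g^{\pm1}$ and
$L=C$.
\end{example}

\noindent\textbf{Problems.}
(1) Does Theorem~\ref{tree} below hold for all locally indicable groups?

(2) For which elements $u$ of a free group $A$ and which $q\geq2$ does
$A*_{u=c^q}\langle c\rangle$ have the Magnus property?

(3) Does a generic one-relator group on at least three generators have the
Magnus property?

\medskip
In Section~\ref{s2} we state a theorem on groups acting on trees,
Theorem~\ref{tree}, and derive the results above from it. Section~\ref{s3}
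introduces staggered sequences of axes. Section~\ref{s4} contains the counting
argument on which the proof rests, and Section~\ref{s5} completes the proof.

Several of the ideas are classical. Staggering in an infinite cyclic cover is
due to Magnus \cite{M}, and its iteration in towers to Howie \cite{H1,H2}.
Proposition~\ref{fill} is modelled on the Freiheitssatz, on Weinbaum's subword
theorem \cite{W}, on Lyndon's identity theorem (see \cite{LS}) and on the local
indicability theorems of \cite{Br,H2}. The count in Section~\ref{s4} is in the
spirit of \cite{HW,LW}, and cyclic relation modules over orderable groups were
studied by Linton \cite{Li}. What we add is a way to measure staggering by
dimensions over a division ring, instead of by occurrences of letters.

\section{Reduction to an action on a tree}\label{s2}

All groups are countable, modules are left modules, and actions on trees are
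without inversions. For a set $X$, let $I(X)$ be the kernel of the augmentation
$\Z[X]\to\Z$. We write $\otimes_H$ for $\otimes_{\Z H}$.

For a locally indicable group $H$, let $\D_H$ be the division closure of $\Q H$
in the algebra $\mathcal U(H)$ of operators affiliated with the von Neumann
algebra of $H$. Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JLA} proved that
$\D_H$ is a division ring. We use the following properties; see also
\cite[Chapter 10]{Lu}.
\begin{itemize}
\item[(D1)] We have $\D_K\subseteq\D_H$ for $K\leq H$, and
$b_i^{(2)}(H)=\dim H_i(H;\D_H)$.
\item[(D2)] If $H/K$ is infinite cyclic with generator $tK$, then $t$
normalizes $\D_K$, and the powers of $t$ are linearly independent over $\D_K$.
\end{itemize}
The \emph{rank} of a $\Z H$-module $M$ is $\rk_HM=\dim\D_H\otimes_HM$. It does
not change under induction to a larger locally indicable group. The module
$\Z[H/K]$ has rank $1$ if $K=1$ and rank $0$ otherwise. If $H\neq1$, then
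$\rk_HI(H)=\bl(H)+1$.

Let a locally indicable group $G$ act on a tree $T$. Let $E$ be the set of
unoriented edges, and $E_x$ the set of edges at a vertex $x$. Since $T$ is a
tree,
\begin{equation}\label{sum}
I(E)=\bigoplus_x I(E_x).
\end{equation}
Let $r\in G$ be hyperbolic with axis $\ell$. A \emph{corner} of $\ell$ is an
element $e-e'\in I(E)$, where $e$ and $e'$ are consecutive edges of $\ell$. Let
$M(r)$ be the $\Z G$-module generated by the corners of $\ell$, and put
\[
\rho(r)=\rk_GM(r).
\]

\begin{thm}\label{tree}
Let an $L^2$-indicable group $G$ act on a tree $T$, and let $r\in G$ be a
hyperbolic element with $\rho(r)\geq2$.
\begin{enumerate}
\item The normal closure $\nc r$ acts freely on $T$.
\item If $\nc s=\nc r$ and $\rho(s)\geq2$, then $r$ is conjugate to $s^{\pm1}$.
\end{enumerate}
\end{thm}

Part (1) is a Freiheitssatz. For certain cyclic splittings of limit groups such
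statements were proved by Howie and Saeed \cite{HS}, and for amalgams of free
groups over maximal cyclic subgroups by Feldkamp \cite{F3}. The next two lemmas
allow us to check the hypotheses.

Call a vertex $x$ \emph{good} for $r$ if the edges at $x$ which lie on
translates of $\ell$ form exactly one $G_x$-orbit, and their stabilizers are
strictly compressed in $G_x$.

\begin{lem}\label{good}
The number of $G$-orbits of good vertices is at most $\rho(r)$.
\end{lem}

\begin{proof}
Let $M_x$ be spanned by the corners at $x$ of the translates of $\ell$. By
\eqref{sum}, $\rho(r)=\sum\rk_{G_x}M_x$, where $x$ runs over representatives of
the orbits of vertices. Let $x$ be good, and identify the orbit of edges in
question with $G_x/C$. Then $M_x$ is generated by finitely many elements
$a_iC-C$ with $a_i\notin C$. Let $L$ be generated by $C$ and the $a_i$. The
module $M_x$ is induced from $I(L/C)=I(L)/\Z L\cdot I(C)$, whose rank is at
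least $\bl(L)-\bl(C)>0$.
\end{proof}

In Example~\ref{power} the same computation gives $\rho(r)=\rho(s)=1$: the
factor $F(a,b)$ contributes $1$, and $\langle c\rangle$ contributes $0$. So the
bound $2$ cannot be lowered in either part of Theorem~\ref{tree}.

\begin{lem}\label{ind}
The following groups are $L^2$-indicable:
\begin{enumerate}
\item locally indicable groups of cohomological dimension at most $2$ with
$b_2^{(2)}=0$, in particular torsion-free one-relator groups;
\item amalgams $A*_CB$ of finitely generated free groups, with $C$ strictly
compressed in both;
\item fundamental groups of graphs of $L^2$-indicable groups with cyclic edge
groups, in particular limit groups.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be a nontrivial finitely generated subgroup of the group $G$ in
question.

(1) By \cite[Corollary 3.8 and Theorem 3.10]{JL}, $b_2^{(2)}(H)=0$ and $H$ is
of type $FP_2$, hence of type $FP$. The Bass conjecture holds for groups of
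cohomological dimension at most $2$ \cite{Ec}, so the ordinary and the
$L^2$-Euler characteristics of $H$ agree. Thus $\bl(H)=b_1(H)-1-b_2(H)$.
Torsion-free one-relator groups satisfy the hypotheses by \cite{Br}, Lyndon's
identity theorem and \cite{DL}.

(2) Jaikin-Zapirain \cite[Corollaries 1.2 and 1.4]{J} proved that the map
$H_1(C;\D_A)\to H_1(A;\D_A)$ is injective, and that $L\cap C$ has smaller rank
than $L$ for every finitely generated $L\leq A$ not contained in $C$. The same
holds for $B$. The first fact and the Mayer--Vietoris sequence with
coefficients in $\mathcal U(G)$ give $b_2^{(2)}(G)=0$. By (1) it remains to
prove local indicability.

Suppose that $b_1(H)=0$. Then $H$ is not free, so it fixes no vertex of the
Bass--Serre tree, and the quotient of its minimal subtree is a finite tree. A
leaf of this quotient gives, after conjugation and possibly exchanging $A$ and
$B$, a splitting $H=(H\cap A)*_{H\cap C}H'$ with $H\cap A\not\subseteq C$. The
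group $H\cap A$ is generated by $H\cap C$ and finitely many elements $a_i$, and
$(H\cap A)/\nc{H\cap C}$ has finite abelianization. So a nonzero power of each
$a_i$ is a product of commutators and of an element of $H\cap C$. Let $L$ be
generated by the $a_i$ and the finitely many elements of $H\cap C$ needed to
write these products. Then $L\cap C$ spans $H_1(L;\Q)$, which contradicts the
second fact.

(3) The group $H$ is the fundamental group of a finite graph of finitely
generated $L^2$-indicable groups $H_x$ with cyclic edge groups. Let
$\varepsilon$ be the number of trivial edge groups. The Mayer--Vietoris
sequences give
\begin{equation}\label{mv}
\bl(H)=\sum_x\bigl(\bl(H_x)-b_0^{(2)}(H_x)\bigr)+\varepsilon
\leq\sum_x\bigl(b_1(H_x)-1\bigr)+\varepsilon\leq b_1(H)-1 .
\end{equation}
Every limit group is obtained from free abelian groups by finitely many
amalgams and HNN extensions over trivial or infinite cyclic subgroups; see
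\cite{CG}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The relator $w=u_1v_1\cdots u_kv_k$ has pairwise distinct syllables, so it is
not a proper power. Hence $G$ is torsion-free and $L^2$-indicable. Put
$P=(C*D)/\nc w$. Eliminating $v_k$ or $u_1$, we see that $P$ is free and that
each of $C$ and $D$ is a free factor of $P$. Thus
\[
G=A*_CP*_DB .
\]
Let $T$ be the Bass--Serre tree. All vertices of types $A$ and $B$ on the axis
of a hyperbolic element are good. If only one of these two types occurs on the
axis, then its vertices of type $P$ are good as well, because free factors are
strictly compressed. So $\rho\geq2$ for all hyperbolic elements.

Let $r,s\neq1$ have the same normal closure $N$. If one of them is hyperbolic,
then Theorem~\ref{tree} shows that both are, and that $r$ is conjugate to
$s^{\pm1}$. So we may assume that each of them lies in $A$, $P$ or $B$.

\medskip
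\noindent\textbf{Case 1.} One of them, say $r$, lies in $P$ and is not
conjugate in $P$ into $C$ or $D$.

By the Freiheitssatz for free groups, $C$ and $D$ embed in
$\bar P=P/\nc r_P$. Hence $G/N=A*_C\bar P*_DB$, so that $N\cap A=N\cap B=1$ and
$N\cap P=\nc r_P$. Therefore $s$ also lies in $P$ and is not conjugate into $C$
or $D$. It follows in the same way that $N\cap P=\nc s_P$, and
Theorem~\ref{magnus} applies in $P$.

\medskip
\noindent\textbf{Case 2.} After conjugation, both lie in $A\cup B$.

A cyclic permutation of $w$ exchanges the roles of $A$ and $B$, so we may
assume that $r\in A$. We use bars for images in $\bar A=A/\nc r_A$.

\begin{claim}
For every $r\in A$ we have $\nc r_G\cap A=\nc r_A$. If at most one $\bar u_i$
is nontrivial and $\bar u$ has finite order $n$, then
$\nc r_G\cap B=\nc{v^n}_B$. Otherwise $\nc r_G\cap B=1$.
\end{claim}

If at most one $\bar u_i$ is nontrivial, then the image of $w$ in $\bar A*B$ is
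conjugate to $\bar uv'$, where $v'$ is a conjugate of $v$ in $B$. Thus
$G/\nc r$ is an amalgam $\bar A*_{\Z}B$ if $\bar u$ has infinite order, and an
amalgam $\bar A*_{\Z/n}(B/\nc{v^n})$ if $\bar u$ has order $n$. Here we use
that $v$ has order exactly $n$ in $B/\nc{v^n}$, which follows from
Theorem~\ref{magnus}.

Suppose that at least two $\bar u_i$ are nontrivial. Put
$F=\langle v_1,\dots,v_{k-1}\rangle$ and
$g=\bar u_1v_1\cdots v_{k-1}\bar u_k\in\bar A*F$. Then $g\in Fg_0F$, where
$g_0=a_0f_1a_1\cdots f_pa_p$ with $p\geq1$, the $a_j\in\bar A$ are nontrivial,
and the $f_j\in F$ are nonempty positive words. The normal form of every
nonzero power of $g_0$ begins and ends with a syllable from $\bar A$. So
$\langle F,g\rangle=F*\langle g_0\rangle$ is free of rank $k$. Sending $v_k$ to
$g^{-1}$ therefore embeds $D$ in $\bar A*F$, and
$G/\nc r=(\bar A*F)*_DB$. This proves the claim.

If $s\in A$, the claim gives $\nc r_A=\nc s_A$, and Theorem~\ref{magnus}
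applies. Let $s\in B$. The claim for $s$ gives $N\cap B=\nc s_B\neq1$. By the
claim for $r$, at most one $\bar u_i$ is nontrivial, and $s$ is conjugate to
$v^{\pm n}$, where $n$ is the order of $\bar u$. Symmetrically, $r$ is
conjugate to $u^{\pm n'}$ for some $n'\geq1$. Then $\bar u$ has order $n'$, so
$n'=n$. If $k=1$, then $u=v^{-1}$ in $G$, and $r$ is conjugate to $s^{\pm1}$.
If $k\geq2$, then all but at most one of the $u_i$ lie in $\nc u_A$, and hence
all of them do. The same holds for the $v_i$, which gives \eqref{exc}.

\medskip
Conversely, assume \eqref{exc}. Then $\nc u_G$ contains all $u_i$, and hence
contains $v$. By symmetry $\nc u_G=\nc v_G$. Let $n$ be the order of a finite
quotient of $A$ in which all $u_i$ survive. Since $k\geq2$, the claim for $u^n$
gives $\nc{u^n}_G\cap B=1$. So $u$ is not conjugate to $v^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{amalgam}]
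By Lemma~\ref{ind}, $G$ is $L^2$-indicable in all cases. Both orbits of
vertices of the Bass--Serre tree are good for every hyperbolic element, so (1)
follows from Theorem~\ref{tree}.

Let $C=\langle c\rangle$. If $a\in A\setminus C$ and $L=\langle a,c\rangle$,
then $\bl(L)>0$, so $a-1$ and $c-1$ are independent in $\D_L\otimes_LI(L)$. A
relation $c^ia=ac^j$ with $i\neq0$ would give the dependence
$(c^i-1)(a-1)\in\Z L(c-1)$. Hence $C$ is malnormal in $A$, and likewise in $B$.
So a nontrivial element of $G$ fixes at most one edge of the tree. In
particular, elements of $A$ which are conjugate in $G$ are conjugate in $A$.
The Magnus property therefore passes from $G$ to $A$, and likewise to $B$.

Now let $A$ and $B$ have the property, and let $N=\nc r=\nc s$. By (1) we may
assume that $r\in A$ and $s\in A\cup B$. Write
$C\cap\nc r_A=\langle c^n\rangle$ with $n\geq0$. If $n>0$ and
$c^d\in\nc{c^n}_B$ for a positive divisor $d$ of $n$, then $c^d$ is conjugate
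in $B$ to $c^{\pm n}$, and so $d=n$ by malnormality. Consequently
\[
G/N=(A/\nc r_A)*_{C/\langle c^n\rangle}(B/\nc{c^n}_B),
\]
which gives $N\cap A=\nc r_A$ and $N\cap B=\nc{c^n}_B$. The same reasoning
applies to $s$. If $s\in B$, it gives $\nc s_B=\nc{c^n}_B$, so that $s$ is
conjugate to $c^{\pm n}\in A$. We may thus assume that $s\in A$. Then
$\nc s_A=\nc r_A$, and the Magnus property of $A$ applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{limit}]
(1) A finitely generated subgroup of a factor which properly contains $C$ is a
nonabelian limit group. Such groups have $\bl\geq1$ by \cite{P}. So $C$ is
strictly compressed in both factors.

(2) Consider the class of $L^2$-indicable groups with the Magnus property in
which every noncyclic finitely generated subgroup has $\bl>0$. It contains the
free groups. Let $A$ and $B$ belong to it, and let $C$ be maximal cyclic in
both. Then $C$ is strictly compressed, so $G=A*_CB$ is $L^2$-indicable and has
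the Magnus property.

Suppose that $H\leq G$ is noncyclic and finitely generated, with $\bl(H)=0$.
Then $H$ fixes no vertex, and it is not a nontrivial free product. So all edges
of its minimal subtree have nontrivial stabilizers in $H$. By \eqref{mv} the
vertex stabilizers in $H$ are cyclic. Hence a nontrivial element fixes two
adjacent edges, which we have seen to be impossible. Thus $G$ belongs to the
class.
\end{proof}

\section{Staggered sequences of lines}\label{s3}

Let $G$, $T$ and $r$ be as in Theorem~\ref{tree}, and let $\ell$ be the axis of
$r$.

\begin{lem}\label{stab}
The stabilizer of $\ell$ is infinite cyclic and acts on $\ell$ by translations.
\end{lem}

\begin{proof}
If $g\neq1$ fixed $\ell$ pointwise, then $g-1$ would annihilate every corner of
$\ell$, and $\rho(r)$ would be $0$. So the stabilizer is a nontrivial
torsion-free subgroup of the infinite dihedral group.
\end{proof}

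In the rest of this section and in Section~\ref{s4} we assume that
\begin{equation}\label{stand}
\text{$r$ generates the stabilizer of $\ell$,}\qquad M(r)=I(E),
\qquad\rho(r)\geq2 .
\end{equation}
A \emph{line} is a translate of $\ell$. For a line $\ell'=g\ell$ we put
$r(\ell')=grg^{-1}$; this does not depend on the choice of $g$. For $H\leq G$
put
\[
V_H=\D_H\otimes_HI(E),
\]
and let $U_H(\ell')$ be the subspace spanned by the corners of $\ell'$. It
depends only on the orbit $H\ell'$, and it has finite dimension if
$r(\ell')\in H$.

\begin{defn}
A sequence of lines $\ell_1,\dots,\ell_m$ is \emph{$H$-staggered} if, for each
$i$, we have $r(\ell_i)\in H$ and the image of $U_H(\ell_i)$ has dimension at
least $2$ in each of the spaces
\[
V_H\Big/\sum_{j<i}U_H(\ell_j)\qquad\text{and}\qquad
V_H\Big/\sum_{j>i}U_H(\ell_j).
\]
\end{defn}

A single line is $G$-staggered by \eqref{stand}. The terms of an $H$-staggered
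sequence lie in distinct $H$-orbits, and every subsequence is again
$H$-staggered. The sequence is also $H'$-staggered for every $H'\leq H$
containing all $r(\ell_i)$, since a linear relation among corners in $V_{H'}$
persists in $V_H$.

\begin{lem}\label{cover}
Let $\ell_1,\dots,\ell_m$ be $H$-staggered. Let $K$ be a normal subgroup of $H$
containing all $r(\ell_i)$, such that $H/K$ is infinite cyclic with generator
$tK$. Then, for every $J$, the lines $t^j\ell_i$ with $1\leq i\leq m$ and
$|j|\leq J$ form a $K$-staggered sequence in the lexicographic order of the
pairs $(i,j)$.
\end{lem}

\begin{proof}
Fix $i$. Let $\bar I$ be the quotient of $I(E)$ by the $\Z H$-module generated
by the corners of $\ell_1,\dots,\ell_{i-1}$. Some two corners $\kappa,\kappa'$
of $\ell_i$ are independent in $\D_H\otimes_H\bar I$. By (D2) the elements
$t^j\kappa,t^j\kappa'$, for $j\in\Z$, are independent over $\D_K$ in that
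space. Hence they are independent in $\D_K\otimes_K\bar I$.

Let $Z_j\subseteq\D_K\otimes_K\bar I$ be spanned by the corners of $t^j\ell_i$.
The semilinear bijection $d\otimes x\mapsto tdt^{-1}\otimes tx$ takes $Z_j$ to
$Z_{j+1}$. So $d_n=\dim(Z_{j+1}+\dots+Z_{j+n})$ does not depend on $j$, and
$2n\leq d_n<\infty$. The difference $d_{n+1}-d_n$ is the dimension of $Z_j$
modulo $Z_{j-n}+\dots+Z_{j-1}$. It is therefore nonincreasing in $n$, and so it
is always at least $2$. This is the first condition for $t^j\ell_i$.

For the second condition, define $\bar I$ using $\ell_{i+1},\dots,\ell_m$
instead, and note that $d_{n+1}-d_n$ is also the dimension of $Z_j$ modulo
$Z_{j+1}+\dots+Z_{j+n}$.
\end{proof}

\begin{cor}\label{tower}
Let $L\leq G$ be finitely generated. Let $\mathcal L$ be a finite nonempty set
of lines such that the elements $r(\ell')$, for $\ell'\in\mathcal L$, lie in
$L$ and span $H_1(L;\Q)$. Then there are a finitely generated group $H$ with
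$L\leq H\leq G$ and an $H$-staggered sequence
$\ell_1,\dots,\ell_m\in\mathcal L$ such that
$\mathcal L\subseteq H\ell_1\cup\dots\cup H\ell_m$ and the $r(\ell_i)$ span
$H_1(H;\Q)$.
\end{cor}

\begin{proof}
Consider all subgroups $H\geq L$ together with an $H$-staggered sequence
$\ell_1,\dots,\ell_m\in\mathcal L$ whose $H$-orbits cover $\mathcal L$. The
group $G$ with a single line is an example. Since $m\leq|\mathcal L|$, we can
choose $m$ to be maximal. Write each line of $\mathcal L$ as $h\ell_i$ with
$h\in H$, and replace $H$ by the subgroup generated by $L$ and these finitely
many elements $h$.

Suppose that the $r(\ell_i)$ do not span $H_1(H;\Q)$. Then they lie in the
kernel $K$ of an epimorphism $H\to\Z$. This kernel contains $r(\ell')$ for all
$\ell'\in\mathcal L$, and hence contains $L$. So one of the chosen elements $h$
lies outside $K$. The corresponding lines $\ell_i$ and $h\ell_i$ are in
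different $K$-orbits, because the stabilizer of $\ell_i$ is contained in $K$.
Thus $\mathcal L$ meets more than $m$ orbits of $K$. Each of these contains a
line $t^j\ell_{i'}$, so by Lemma~\ref{cover} their representatives in
$\mathcal L$ can be arranged in a $K$-staggered sequence. This contradicts the
maximality of $m$.
\end{proof}

\section{The structure of some quotients of $T$}\label{s4}

We keep the assumptions \eqref{stand}. The aim of this section is to describe
the groups given by Corollary~\ref{tower}.

\begin{lem}\label{key}
Let $H\leq G$ be finitely generated, and let $\ell_1,\dots,\ell_m$ be
$H$-staggered, with $m\geq1$. Suppose that the elements $r_i=r(\ell_i)$ span
$H_1(H;\Q)$. Then $H$ acts freely on $T$, and each circle
$\langle r_i\rangle\backslash\ell_i$ embeds in $H\backslash T$. Moreover,
$r_1,\dots,r_m$ normally generate $H$ and form a basis of $H_1(H;\Z)$.
\end{lem}

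We will assemble the quotient graph from its edges, one orbit of lines at a
time. Write $\D=\D_H$ and $U(\ell_i)=U_H(\ell_i)$. Choose an $H$-invariant
subtree $S\subseteq T$ which contains all $\ell_i$ and has finite quotient.

For $0\leq i\leq m$ define a forest $T_i$ as follows. Start with the disjoint
union of the closed edges of $S$. Glue two edges at their common endpoint in
$S$ whenever they are consecutive on a line of $H\ell_1\cup\dots\cup H\ell_i$.
Put $T_{m+1}=S$ and $\Gamma_i=H\backslash T_i$. Each map
$\Gamma_{i-1}\to\Gamma_i$ is bijective on edges and identifies some vertices.
For $j\leq i$ the circle $\langle r_j\rangle\backslash\ell_j$ defines a closed
path $c_j$ in $\Gamma_i$.

A vertex or an edge of $\Gamma_i$ is \emph{thin} if its lifts to $T_i$ have
trivial stabilizers in $H$, and \emph{thick} otherwise. Let $\varepsilon$ be
the number of thin edges, which does not depend on $i$, and let $\nu_i$ be the
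number of thin vertices of $\Gamma_i$. Let $U_i\subseteq V_H$ be spanned by the
differences of edges adjacent in $T_i$. Thus $U_i=U(\ell_1)+\dots+U(\ell_i)$
for $i\leq m$. The space $U_{m+1}$ also has finite dimension, since $H$ is
finitely generated and $H\backslash S$ is finite. Put
\[
\beta_i=\dim U_i+\nu_i-2\varepsilon .
\]

\begin{lem}\label{beta}
We have $0=\beta_0\leq\beta_1\leq\dots\leq\beta_{m+1}$. If $1\leq i\leq m$ and
all vertices of $\Gamma_i$ on $c_i$ are thin, then $\beta_i=\beta_{i-1}$.
\end{lem}

\begin{proof}
Let $X$ be the set of pairs $(x,e)$ with $e\in E_x$. By \eqref{sum}, $I(E)$
embeds in $\Z[X]$, which gives a linear map
$\partial\colon V_H\to\D\otimes_H\Z[X]$. The pairs with $e$ in $S$ span a
direct summand of dimension $2\varepsilon$. This summand contains
$\partial U_i$, and the quotient is
$\D\otimes_H\Z[\text{vertices of }T_i]$, which has dimension $\nu_i$. Hence
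$\beta_i=\dim(U_i\cap\ker\partial)$, and the first assertion follows.

The map $T_{i-1}\to T_i$ identifies vertices only over $c_i$. If a thin vertex
$y$ of $\Gamma_i$ has $n_y$ preimages in $\Gamma_{i-1}$, then these are thin,
and each lift of $y$ has exactly $n_y$ preimages in $T_{i-1}$. So under the
stated hypothesis $U_i$ is spanned by $U_{i-1}$ and
$\sum_y(n_y-1)=\nu_{i-1}-\nu_i$ further vectors. This gives
$\beta_i\leq\beta_{i-1}$.
\end{proof}

Let $\Delta_i$ be obtained from $\Gamma_i$ by adding a vertex $*$ and
collapsing all thick vertices and thick edges to it. It has $\varepsilon$ edges
and $\nu_i+1$ vertices. A component of $\Delta_i$ is \emph{free} if it does not
contain $*$. It is then a component of $\Gamma_i$ over which $T_i\to\Gamma_i$
is a covering. For a component $Y$ of $\Delta_i$, let $m(Y)$ be the number of
$j\leq i$ such that $c_j$ maps into $Y$. The \emph{excess} of $Y$ is
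\[
\ex(Y)=\begin{cases}
b_1(Y)-m(Y)&\text{if $Y$ is free,}\\
b_1(Y)+\beta_i-m(Y)&\text{if $*\in Y$.}
\end{cases}
\]
We call $Y$ \emph{tight} if it is free and $\ex(Y)=0$.

Let $Y$ be a free component, $y$ a vertex of $Y$, and $\tilde y$ a lift of $y$.
For a $1$-cycle $z$ in $Y$ put $\lambda_y(z)=\sum n_ee\in V_H$. Here $e$ runs
over the edges at $\tilde y$, and $n_e$ is the coefficient in $z$ of the image
of $e$, oriented away from $\tilde y$; note that $\sum n_e=0$. A change of lift
multiplies $\lambda_y$ by an element of $H$. If $z$ is a simple closed curve
through $y$, then $\lambda_y(z)$ is the difference of the two edges at
$\tilde y$ which lie over $z$.

\begin{lem}\label{two}
Let $1\leq i\leq m$, and let $Y$ be a free component of $\Delta_{i-1}$ or of
$\Delta_i$. Let $z=\sum_{j<i}n_jc_j$ be a nonzero cycle, where every $c_j$ with
$n_j\neq0$ is a simple closed curve in $Y$. Then
$\lambda_y(z)\notin U(\ell_i)$ for at least two vertices $y$.
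\end{lem}

\begin{proof}
Take the least $j$ with $n_j\neq0$, and put $U'=\sum_{j'>j}U(\ell_{j'})$. Then
$\lambda_y(z)\equiv n_j\lambda_y(c_j)$ modulo $U'$. As $c_j$ is simple, the
vectors $\lambda_y(c_j)$ span $U(\ell_j)$. By the second condition of
staggering, at least two of them lie outside $U'$. Finally,
$U(\ell_i)\subseteq U'$.
\end{proof}

We need one more notion. Let a connected graph $Y$ be obtained from disjoint
finite connected graphs $W_1,\dots,W_p$ by identifying vertices. A vertex of
$Y$ with at least two preimages is a \emph{joint}. The \emph{pattern} of the
identification is the bipartite graph $\Xi$ whose vertices are the $W_a$ and
the joints, with one edge for each preimage of a joint. It is connected, and
each of its leaves is one of the $W_a$. The identification decreases the number
of vertices by $p-1+b_1(\Xi)$, and
\begin{equation}\label{pattern}
b_1(Y)=\sum_ab_1(W_a)+b_1(\Xi).
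\end{equation}

\begin{lem}\label{excess}
For $0\leq i\leq m$, every component $Y$ of $\Delta_i$ has $\ex(Y)\geq0$. If
$Y$ is tight, then the paths $c_j$ with $j\leq i$ which lie in $Y$ are simple
closed curves and normally generate $\pi_1(Y)$.
\end{lem}

\begin{proof}
We use induction on $i$. The components of $\Delta_0$ are single edges and the
point $*$, so the lemma holds for $i=0$.

Let $i\geq1$, and let $Y$ be the component of $\Delta_i$ into which $c_i$ maps.
All other components come unchanged from $\Delta_{i-1}$, and their excess does
not decrease. Let $W_1,\dots,W_p$ be the components of $\Delta_{i-1}$ which map
into $Y$, let $\Xi$ be the pattern, and put
$\gamma=b_1(\Xi)+\beta_i-\beta_{i-1}\geq0$. By Lemma~\ref{beta},
$\beta_i=\beta_{i-1}$ if $Y$ is free. So in all cases \eqref{pattern} gives
\begin{equation}\label{exY}
\ex(Y)=\sum_a\ex(W_a)+\gamma-1 .
\end{equation}
Since $\nu_{i-1}-\nu_i=p-1+b_1(\Xi)$, the first condition of staggering gives
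\begin{equation}\label{incr}
p-1+\gamma=\dim U_i-\dim U_{i-1}\geq2 .
\end{equation}

\medskip
\noindent\textbf{Step 1.} \emph{No leaf of $\Xi$ is tight.}

Suppose that $W=W_a$ is a tight leaf. Let $x$ be its only vertex which maps to
a joint. A lift of $x$ is glued in $T_i$ to another vertex of $T_{i-1}$, so
$c_i$ contains an edge of $W$. Every other vertex of $W$ remains thin in
$\Gamma_i$, and nothing is glued to its lifts. On reaching such a vertex, $c_i$
therefore continues in $W$ without backtracking.

Follow $c_i$ periodically in both directions from an edge of $W$, stopping on
reaching $x$. As $W$ is finite, we find a closed subpath in $W$ none of whose
interior vertices is $x$. A shortest such subpath $\pi$ of positive length is a
simple closed curve. We have $\lambda_y(\pi)\in U(\ell_i)$ for every vertex $y$
other than the initial vertex of $\pi$. By induction, $\pi$ is a nonzero
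integral combination of the simple closed curves $c_j$ with $j<i$ which lie in
$W$. This contradicts Lemma~\ref{two}.

\medskip
\noindent\textbf{Step 2.} \emph{We have $\ex(Y)\geq0$. If $Y$ is tight, then
all $W_a$ are tight, $\Xi$ is a circle and $p\geq2$.}

If $\gamma\geq1$, then $\ex(Y)\geq0$ by \eqref{exY}. If $\gamma=0$, then $\Xi$
is a tree, and it has at least two leaves by \eqref{incr}. At most one leaf
contains $*$, and the others have positive excess by Step~1. So $\ex(Y)\geq0$,
and $\ex(Y)\geq1$ if $Y$ is free.

Thus, if $Y$ is tight, then $\gamma=b_1(\Xi)=1$ and all $W_a$ are tight. By
Step~1 the graph $\Xi$ has no leaves, so it is a circle. By \eqref{incr},
$p\geq2$.

\medskip
\noindent\textbf{Step 3.} \emph{The second assertion holds for $Y$.}

Let $Y$ be tight. By Step~2 it is a closed chain of the graphs $W_a$, and each
$W_a$ embeds in $Y$ because $p\geq2$. So the curves $c_j$ with $j<i$ remain
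simple. Let $\tilde Y$ be the infinite cyclic cover which unwinds the chain,
and let $\tilde c$ be a lift of the bi-infinite periodic path $c_i$. This path
does not backtrack. If it had a closed subpath, a shortest one would be a
simple closed curve in a single copy of some $W_a$. Its image in $Y$ would
contradict Lemma~\ref{two}, as in Step~1. So $\tilde c$ is injective. Being
periodic, it runs from one end of $\tilde Y$ to the other, and it passes
through each lift of a joint exactly once.

Fix a joint $x$ of $Y$. Cutting at $x$, we write $c_i=\pi_1\cdots\pi_n$, where
the $\pi_l$ are simple closed curves which go once around the chain in the same
direction. The cycle $z=\pi_l-\pi_1$ lies in $\bigoplus_aH_1(W_a)$, so it is a
combination of the $c_j$ with $j<i$. Also $\lambda_y(z)\in U(\ell_i)$ for all
$y\neq x$. Lemma~\ref{two} gives $z=0$, that is, $\pi_l=\pi_1$.

Thus $c_i=\pi_1^n$. Since $T_i\to\Gamma_i$ is a covering over $Y$, some element
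of $H$ translates $\ell_i$ along itself by the length of $\pi_1$. The
stabilizer of $\ell_i$ is $\langle r_i\rangle$, so $n=1$. Hence $c_i$ is simple
and goes once around the chain. Together with the groups $\pi_1(W_a)$ it
normally generates $\pi_1(Y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Identifying vertices does not decrease the first Betti number of a graph.
Summing the excesses in $\Delta_m$ and using Lemma~\ref{beta}, we obtain
\begin{equation}\label{total}
b_1(\Delta_{m+1})+\beta_{m+1}\geq b_1(\Delta_m)+\beta_m\geq m .
\end{equation}
Suppose that $H$ does not act freely on $S$. Then $\Delta_{m+1}$ is connected,
so $b_1(\Delta_{m+1})=\varepsilon-\nu_{m+1}$, and \eqref{total} gives
$\dim U_{m+1}-\varepsilon\geq m$. The natural map
$V_H\to\D\otimes_H\Z[E]$ sends $U_{m+1}$ into a subspace of dimension
$\varepsilon$. By the exact sequence $0\to I(E)\to\Z[E]\to\Z\to0$, its kernel
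is a quotient of $H_1(H;\D)$. Hence $\bl(H)\geq m\geq b_1(H)$. This is
impossible, as $G$ is $L^2$-indicable.

So $H$ acts freely on $S$. It then acts freely on $T$, since an element of $H$
which fixes a vertex also fixes the nearest vertex of $S$. All vertices are now
thin, and $b_1(\Gamma_{m+1})=b_1(H)\leq m$. By Lemma~\ref{excess} and
\eqref{pattern}, all components of $\Gamma_m$ are tight, the pattern of
$\Gamma_m\to\Gamma_{m+1}$ is a tree, and $b_1(H)=m$. So these components embed
in $H\backslash S$, and $H=\pi_1(H\backslash S)$ is the free product of their
fundamental groups. The remaining assertions follow from Lemma~\ref{excess}.
\end{proof}

\section{Proof of Theorem \ref{tree}}\label{s5}

We first draw the consequences of Lemma~\ref{key} under the assumptions
\eqref{stand}.

\begin{prop}\label{fill}
Assume \eqref{stand}, and put $N=\nc r$ and $Q=G/N$. Then
\begin{enumerate}
\item $N$ acts freely on $T$, and $\langle r\rangle\backslash\ell$ embeds in
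$N\backslash T$;
\item $H_1(N;\Z)$ is a free $\Z Q$-module with basis the class of $r$;
\item $Q$ is locally indicable.
\end{enumerate}
\end{prop}

\begin{proof}
In each part we choose a finitely generated group $L$ for which $H_1(L;\Q)$ is
spanned by a specified finite set of conjugates of $r$. We then take the group
$H\geq L$ given by Corollary~\ref{tower}. Lemma~\ref{key} applies to $H$, and
in particular $H\leq N$.

(1) Write $g\in N$ as a product of conjugates of $r^{\pm1}$, and let $L$ be
generated by these conjugates and $r$. Then $g\in H$. If $g$ fixes a vertex,
then $g=1$. If $g$ takes a vertex of $\ell$ to a vertex of $\ell$, then
$g\in\langle r\rangle$.

(2) The class of $r$ generates this module. Suppose that
$\sum n_j[g_jrg_j^{-1}]=0$, where the $g_j$ are distinct modulo $N$. This
relation already holds in $H_1(L;\Z)$ for some $L$ generated by finitely many
conjugates of $r$, among them the $g_jrg_j^{-1}$. The lines $g_j\ell$ lie in
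distinct $N$-orbits, and hence in distinct $H$-orbits. So the classes of the
$g_jrg_j^{-1}$ are part of a basis of $H_1(H;\Z)$, and all $n_j$ are zero.

(3) Let $\bar L\leq Q$ be finitely generated with $b_1(\bar L)=0$. Choose a
finitely generated $L_0\leq G$ which maps onto $\bar L$. Finitely many elements
of $L_0\cap N$ span $H_1(L_0;\Q)$. Write them as products of conjugates of
$r^{\pm1}$, and let $L$ be generated by $L_0$, these conjugates and $r$. Then
$L_0\leq H\leq N$, so $\bar L=1$.
\end{proof}

Next we remove the assumption $M(r)=I(E)$.

\begin{prop}\label{general}
Let $G$, $T$ and $r$ be as in Theorem~\ref{tree}, and suppose that $r$
generates the stabilizer of its axis $\ell$. Put $N=\nc r$ and $Q=G/N$. Then
$N$ acts freely on $T$, the group $Q$ is torsion-free, and
$\langle r\rangle\backslash\ell$ embeds in $N\backslash T$ as a simple closed
curve $c(r)$. Moreover, there are a locally indicable subgroup $Q'\leq Q$ and a
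$Q'$-invariant subgraph $Y\subseteq N\backslash T$ containing $c(r)$ such that
\begin{enumerate}
\item every simple closed curve in $N\backslash T$ lies in a translate of $Y$;
\item $H_1(N\backslash T)=\bigoplus_{q\in Q/Q'}qH_1(Y)$;
\item $H_1(Y)$ is a free $\Z Q'$-module with basis $c(r)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the equivalence relation on the translates of $\ell$ generated by
having a common edge. Let $T'$ be the union of the class of $\ell$, and let
$G'$ be the stabilizer of this class. Then $T'$ is a subtree, $G'$ is
transitive on the class, and the subtrees $gT'$ for $g\in G/G'$ have no edges
in common. If $E'$ is the edge set of $T'$, the corners of the members of the
class span $I(E')$. Hence $M(r)$ is induced from $I(E')$, and $(G',T',r)$
satisfies \eqref{stand}. Put $N'=\nc r_{G'}$, $Q'=G'/N'$ and
$Y=N'\backslash T'$.

By a \emph{block} we mean a translate of $T'$, or an edge of $T$ which lies in
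no such translate. Let $\hat T$ be the incidence graph of the blocks and the
vertices of $T$. It is a tree on which $G$ acts, and its edge stabilizers fix
vertices of $T$. By Proposition~\ref{fill}(1) they meet $N'$ trivially. So, in
the quotient graph of groups, we can replace the vertex group $G'$ by $Q'$, and
the edge maps remain injective. The new graph of groups has fundamental group
$Q$ and Bass--Serre tree $N\backslash\hat T$. Its vertex groups are
torsion-free and embed in $Q$. Hence $Q$ is torsion-free, $N$ acts freely on
$T$, and $N\cap G'=N'$.

It follows that $N\backslash T$ consists of single edges and of copies $qY$ of
$Y$, for $q\in Q/Q'$, joined at vertices according to the tree
$N\backslash\hat T$. This gives (1) and (2). The other assertions follow from
Proposition~\ref{fill}, since $N'=\pi_1(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
By Lemma~\ref{stab} we can write $r=r_0^n$, where $n\geq1$ and $r_0$ generates
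the stabilizer of the axis of $r$. Then $\rho(r_0)=\rho(r)$. The group
$N=\nc{r_0}$ contains $\nc r$ and acts freely on $T$ by
Proposition~\ref{general}. This proves (1).

For (2), write $s=s_0^{n'}$ in the same way. The group $Q=G/N$ is torsion-free
and $s\in N$, so $s_0\in N$. By symmetry $N=\nc{s_0}$. Thus both $c(r_0)$ and
$c(s_0)$ are simple closed curves in the graph $N\backslash T$, whose
fundamental group is $N$.

Take $Y$ and $Q'$ from Proposition~\ref{general} for $r_0$. After conjugating
$s$, we may assume that $c(s_0)$ lies in $Y$. The $Q$-translates of $c(s_0)$
generate $H_1(N\backslash T)$, so by Proposition~\ref{general}(2) its
$Q'$-translates generate $H_1(Y)$. Hence, as $1$-cycles,
\[
c(s_0)=\alpha\,c(r_0)\qquad\text{and}\qquad c(r_0)=\alpha'c(s_0)
\]
for some $\alpha,\alpha'\in\Z Q'$. By Proposition~\ref{general}(3),
$\alpha'\alpha=1$. The integral group ring of a locally indicable group has no
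zero divisors and only trivial units \cite{Hi}. So $\alpha=\pm q$ for some
$q\in Q'$.

After conjugating $s$ again, and inverting it if necessary, the simple closed
curves $c(r_0)$ and $c(s_0)$ define the same $1$-cycle. They are therefore the
same oriented curve, and $r_0$ is conjugate to $s_0$ in $N$. Finally, the
images of $\nc r$ and $\nc s$ in the nonzero free abelian group $H_1(N;\Z)$ are
$nH_1(N;\Z)$ and $n'H_1(N;\Z)$. Hence $n=n'$, and $r$ is conjugate to $s$.
\end{proof}

\end{document}
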